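\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\e}{\varepsilon}

\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Edgeworth expansion for symmetric statistics]
{A short proof of the two-term Edgeworth expansion for symmetric statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloznelis and G\"otze proved that an asymptotically linear symmetric statistic
of $N$ independent observations has an Edgeworth expansion with remainder
$O(N^{-1-\nu})$, under moment assumptions, if its linear part satisfies
Cram\'er's condition and its quadratic part is non-reducible. We give a short,
self-contained proof. At frequencies of order $N$, a symmetrization and a
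two-dimensional concentration bound replace the Littlewood--Offord argument in
Banach spaces. The proof also gives a larger exponent $\nu$ and needs
Cram\'er's condition on a shorter interval.
\end{abstract}
\maketitle

\section{Introduction and Results}

{\bf 1.1.} For a standardized sum of $N$ independent copies of a random
variable with a finite fourth moment, the normal law is accurate up to
$O(N^{-1/2})$. Under Cram\'er's condition, two Edgeworth corrections bring the
error down to $o(N^{-1})$, see Petrov (1975) \cite{Pe}. This is the precision
needed to tell apart statistical procedures of equal asymptotic efficiency, so
one also wants it for statistics that are only approximately sums.

For general symmetric statistics the bound $O(N^{-1/2})$ is due to van Zwet
(1984) \cite{vZ}; see Jing, Liu, Wang and Zhou (2026) \cite{JLWZ} for recent
work at this level of accuracy. Bentkus, G\"otze and van Zwet (1997)
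\cite{BeGZ} reached $O(N^{-1})$ with Cram\'er's condition on the linear part
alone. An example of G\"otze and van Zwet (1992) \cite{GZ}, see also
\cite{BeGZ}, shows that such assumptions do not yield $o(N^{-1})$. Bloznelis
and G\"otze (2022) \cite{BG} proved that one further condition, on the
quadratic part, does. Their paper of more than eighty pages contains the only
complete proof that we know of. Our purpose is to give a short one.

{\bf Remark.} {\it The difficulty lies at frequencies $|t|\approx N$. Given all
but a few observations, the statistic is nearly a sum of independent terms, but
at these frequencies its conditional characteristic function may have peaks of
modulus close to one. The proof in \cite{BG} studies how the peaks are
separated. We do not locate them at all. An even power of the modulus is the
characteristic function of a variable which is a linear statistic in either
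group of observations when the other group is fixed. The size of a single $L^2$
norm decides which group is integrated first.}

\medskip
{\bf 1.2.} Let $T$ be a symmetric function of independent observations
$X_1,\dots,X_N$ with a common law $P_X$ on a measurable space $\mathcal X$, and
let $X$ be one more such observation. Suppose that $T$ has variance
$\sigma_T^2\in(0,\infty)$. Write $\E_j$ for integration with respect to $X_j$.
Hoeffding's decomposition, see \cite{Ho,vZ}, represents $T-\E T$ as a sum of
orthogonal terms $T_A$ indexed by the non-empty sets $A\subset\{1,\dots,N\}$.
The term $T_A$ is a symmetric function of $(X_j)_{j\in A}$, the same for all
sets of a given size, and it is degenerate: $\E_jT_A=0$ for $j\in A$. We write
$T-\E T=L+Q+K+R$, where
\begin{gather*}
L=N^{-1/2}\sum_j g(X_j),\qquad Q=N^{-3/2}\sum_{j<k}\psi(X_j,X_k),\\
K=N^{-5/2}\sum_{j<k<l}\chi(X_j,X_k,X_l)
\end{gather*}
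collect the terms with $|A|=1,2,3$. Abbreviate $g_j=g(X_j)$,
$\psi_{jk}=\psi(X_j,X_k)$ and $\chi_{123}=\chi(X_1,X_2,X_3)$. Put
$\sigma^2=\E g_1^2$ and
\begin{gather*}
\mu_1=\E\psi_{12}g_1g_2,\qquad \mu_2=\E\psi_{12}g_1^2g_2,\\
\mu_3=\E\psi_{13}\psi_{23}g_1g_2,\qquad \mu_4=\E\chi_{123}g_1g_2g_3,\\
\kappa_3=\sigma^{-3}(\E g_1^3+3\mu_1),\qquad
\kappa_4=\sigma^{-4}(\E g_1^4-3\sigma^4+12\mu_2+12\mu_3+4\mu_4).
\end{gather*}
With $\Phi$ the standard normal distribution function, the two-term expansion is
\[
G(x)=\Phi(x)-\Phi'(x)\Bigl(\frac{\kappa_3(x^2-1)}{6\sqrt N}
+\frac{\kappa_4(x^3-3x)}{24N}+\frac{\kappa_3^2(x^5-10x^3+15x)}{72N}\Bigr).
\]
The quantity to be estimated is
\[
\Delta=\sup_x\bigl|\P\{T-\E T\le\sigma_Tx\}-G(x)\bigr|.
\]
The statistic, the space $\mathcal X$ and the law $P_X$ may all vary with $N$.

\medskip
{\bf 1.3.} There are three groups of assumptions.

(i) {\it Moment conditions.} For some $A_*,M_*>0$, $r>4$ and $s>2$,
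\begin{equation}\label{mom}
\sigma^2\ge A_*\sigma_T^2,\quad \E|g_1|^r\le M_*\sigma_T^r,\quad
\E|\psi_{12}|^r\le M_*\sigma_T^r,\quad \E|\chi_{123}|^s\le M_*\sigma_T^s.
\end{equation}
With $D_j=1-\E_j$, for some $D_*>0$ and $\nu_1\in(0,1/2)$,
\begin{equation}\label{diff}
N^7\,\E(D_1D_2D_3D_4T)^2\le D_*N^{1-2\nu_1}\sigma_T^2.
\end{equation}

(ii) {\it Cram\'er type condition.} With $\beta_3=\sigma^{-3}\E|g_1|^3$, for
some $\delta>0$,
\begin{equation}\label{cramer}
|\E e^{itg_1/\sigma}|\le1-\delta\qquad\text{for }\ \beta_3^{-1}\le|t|\le N^{1/2}.
\end{equation}

(iii) {\it Non-reducibility.} Put $b_0(x)=\sigma^{-2}\E\psi(x,X)g(X)$ and
$b=b_0-\mu_1g/(2\sigma^4)$. For some $\delta_*>0$,
\begin{equation}\label{nonred}
\E\bigl(\psi_{12}-b(X_1)g_2-b(X_2)g_1\bigr)^2\ge\delta_*^2\sigma_T^2.
\end{equation}

\begin{tm}\label{main}
Let $N\ge4$ and let \eqref{mom}--\eqref{nonred} hold. If
$0<\nu\le\frac1{100}\min\{\nu_1,s-2,r-4\}$, then
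\[
\Delta\le C_*N^{-1-\nu}\bigl(1+\delta_*^{-1}N^{-\nu}\bigr),
\]
where $C_*$ depends only on $A_*,M_*,D_*,r,s,\nu_1$ and $\delta$.
\end{tm}

{\bf Remark 1.} This contains Theorem 1 of \cite{BG}. There \eqref{cramer} is
assumed up to $|t|=N^{1/2+\nu_2}$ for some $\nu_2>0$, and
$\nu=\frac1{600}\min\{\nu_1,\nu_2,s-2,r-4\}$.

{\bf Remark 2.} Since $C_*$ does not depend on $\delta_*$, the bound
$O(N^{-1-\nu})$ persists when $\delta_*$ is of order $N^{-\nu}$. This covers
Remark 1 of \cite{BG}.

\medskip
{\bf 1.4.} We now relate the argument to earlier ones. For $U$-statistics of
degree two, the remainder $o(N^{-1})$ was obtained by Callaert, Janssen and
Veraverbeke (1980) \cite{CJV} under a hypothesis on a conditional
characteristic function, and by Bickel, G\"otze and van Zwet (1986)
\cite{BiGZ} for kernels with enough non-zero eigenvalues. Condition
\eqref{nonred} is weak enough to admit kernels of rank one.

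The proof in \cite{BG}, which develops an outline in \cite{GZ}, truncates
$L^r$-valued variables and analyses the set of frequencies at which peaks
occur. It conditions on many smoothed block sums of the linear part, which
requires local limit theorems and conditional moment inequalities. It then
counts peaks with Kleitman's theorem on symmetric partitions. None of these
steps is needed here. Most of the expansions in \cite{BG} for
$|t|\le\sqrt N$ are replaced by a single estimate, Lemma~\ref{blocks}, which
we use again at large frequencies.

Several ingredients are borrowed. The linearization, and the integration by
parts in $t$ that localizes the statistic, follow \cite{BG}. Symmetrizing one
group of observations and then integrating over the other goes back to G\"otze
(1979) \cite{Go} and is used in \cite{BiGZ}. Bounding concentration with a
kernel whose Fourier transform has compact support is the method of Esseen
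(1966) \cite{Es}. Lemma~\ref{blocks} is a compact form of the device, familiar
from \cite{CJV,vZ,BeGZ,BG}, of expanding until each term is small or misses a
block of observations. What is new is the dichotomy in {\bf 3.2}, together with
the reduction to two dimensions in Lemma~\ref{small}. Beyond elementary facts
we quote only the inequalities of Burkholder and Rosenthal, stated in
Appendix~1.

Section 2 reduces the theorem to bounds for Fourier integrals, and Sections
3--5 prove these bounds. The two appendices contain four auxiliary lemmas,
which rely only on the assumptions and on the notation of {\bf 2.2}.

\section{Proof of Theorem 1}

{\bf 2.1.} The plan is as follows. We replace $T$ by a statistic $\tilde T$
that is linear in its first $m$ arguments, and pass to characteristic
functions on $|t|\le N^{1+\nu}$. Taylor's formula handles $|t|\le N^{2\nu}$.
From there up to $N^{1-2\nu}$ the characteristic function is small at every
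point. Only the last range needs \eqref{nonred}, and only there do we use
cancellation in the integral over $t$.

\medskip
{\bf 2.2. Notation.} We may assume that $\E T=0$, $\sigma_T=1$ and
$\nu=\frac1{100}\min\{\nu_1,s-2,r-4\}$. Thus $\nu<1/200$ and
$A_*\le\sigma^2\le1$. Constants $c_*$ are positive and depend only on the
parameters allowed for $C_*$, and $a\ll a'$ means $|a|\le c_*a'$. By
\eqref{mom} and H\"older's inequality, $\kappa_3,\kappa_4\ll1$. Hence
$G'\ll1$ and $\Delta\ll1$, and we may assume that $N$ exceeds any given
constant $c_*$. Put
\begin{gather*}
\ell=\ln N,\qquad n=\lceil N^{20\nu}\rceil\ll N^{1/10},\qquad m=6n,\qquad
\e=(n/N)^{1/2},\\
t_0=N^{2\nu},\qquad t_1=N^{1-2\nu},\qquad t_2=N^{1+\nu}.
\end{gather*}
Let $\XX=(X_1,\dots,X_m)$ and $\YY=(X_{m+1},\dots,X_N)$. The symbols $\E_\XX$
and $\E_\YY$ denote integration over the indicated group, the other being fixed.

For a real function $h$ on $\mathcal X$, let $\|h\|_p$ be its norm in
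$L^p=L^p(P_X)$. We call $h$ centered if $\E h(X)=0$. Write
\[
\varphi(h)=\int e^{ih}\,dP_X,\qquad a_h=\sigma^{-2}\int hg\,dP_X,\qquad
h^*=h-a_hg.
\]
Then $h^*$ is orthogonal to $g$, and
\[
a_h\ll\|h\|_2,\qquad \|h^*\|_4\ll\|h\|_4,\qquad
|\varphi(h)-\varphi(h')|\le\|h-h'\|_2.
\]
We shall use the random functions
\[
S(x)=N^{-1/2}\sum_{j>m}\psi(x,X_j),\qquad f=g+N^{-1/2}S,
\]
which depend on $\YY$ and are centered almost surely, and the event
$\mathcal S=\{\|S\|_2\le N^\nu\}$. By Lemma~\ref{tail},
\begin{equation}\label{S}
\P(\mathcal S^c)\ll N^{-1-2\nu}.
\end{equation}
Finally, put
\begin{equation}\label{q}
q(y)=\int_{-1}^1(1-|u|)^2e^{iuy}\,du=\frac{4(y-\sin y)}{y^3}.
\end{equation}
The function $(1+y^2)q(y)$ lies between two positive absolute constants.

\medskip
{\bf 2.3.} {\it Linearization.} Let $W$ be the sum of the $T_A$ with
$A\subset\{m+1,\dots,N\}$, and put
\begin{equation}\label{lin}
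\tilde T=W+N^{-1/2}\sum_{j\le m}f(X_j).
\end{equation}
Then $\Lambda=T-\tilde T$ equals $\Lambda_2+\Lambda_3+\Lambda_4$. Here
$\Lambda_2$ is the sum of the $T_A$ over the pairs $A\subset\{1,\dots,m\}$.
The sums $\Lambda_3$ and $\Lambda_4$ run over the sets $A$ that meet
$\{1,\dots,m\}$ and have $|A|=3$ and $|A|\ge4$, respectively.
Lemma~\ref{moments} gives
\begin{equation}\label{Lambda}
\E\Lambda_2^4\ll(m^2N^{-3})^2,\qquad \E|\Lambda_3|^s\ll(mN^{-3})^{s/2},\qquad
\E\Lambda_4^2\ll mN^{-3-2\nu_1}.
\end{equation}
By Markov's inequality and $\nu<1/200$,
\[
\P\{|\Lambda|>t_2^{-1}\}\ll
N^{-2+84\nu}+N^{-(1-22\nu)(1+50\nu)}+N^{-1-178\nu}\ll t_2^{-1}.
\]
Since $G'\ll1$, it follows that $\Delta\le\tilde\Delta+c_*t_2^{-1}$, where
$\tilde\Delta=\sup|d|$ and $d(x)=\P\{\tilde T\le x\}-G(x)$.

{\it Smoothing.} Fix a random variable $\vartheta$ whose characteristic
function $\rho$ is smooth and vanishes outside $[-1,1]$. For example, take
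$\rho=\rho_0*\rho_0$, where $\rho_0$ is smooth, real, even, supported in
$[-\frac12,\frac12]$, and $\int\rho_0^2=1$. Choose $a$ with
$\P\{|\vartheta|\le a\}=3/4$ and put $\bar d(x)=\E d(x-\vartheta/t_2)$. A
distribution function is monotone and $G'\ll1$, so
\[
\pm\bar d(x\pm a/t_2)\ge\tfrac34\bigl(\pm d(x)-c_*t_2^{-1}\bigr)
-\tfrac14\tilde\Delta .
\]
This gives the usual inequality
$\tilde\Delta\le2\sup|\bar d|+c_*t_2^{-1}$, cf.\ \cite[Lemma 12.1]{BR}. By
Fourier inversion,
\[
\bar d(x)=\frac i{2\pi}\int e^{-itx}\bigl(\E e^{it\tilde T}-\hat G(t)\bigr)
\rho(t/t_2)\frac{dt}t,
\]
where
\begin{equation}\label{Ghat}
\hat G(t)=e^{-t^2/2}\Bigl(1+\frac{\kappa_3(it)^3}{6\sqrt N}
+\frac{\kappa_4(it)^4}{24N}+\frac{\kappa_3^2(it)^6}{72N}\Bigr).
\end{equation}
Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on
$[-1,1]$ and to $1$ outside $[-2,2]$. Put $w(t)=\theta(t/t_1)\rho(t/t_2)/t$.
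Splitting the integral, we obtain
\[
\Delta\ll N^{-1-\nu}+I_1+I_2+I_3+\sup_x|I_4(x)|,
\]
where
\begin{align*}
I_1&=\int_{|t|\le t_0}|\E e^{it\tilde T}-\hat G(t)|\frac{dt}{|t|},&
I_2&=\int_{|t|>t_0}|\hat G(t)|\frac{dt}{|t|},\\
I_3&=\int_{t_0<|t|\le2t_1}|\E e^{it\tilde T}|\frac{dt}{|t|},&
I_4(x)&=\int\E e^{it(\tilde T-x)}w(t)\,dt.
\end{align*}
Clearly $I_2\ll N^{-2}$. Theorem~\ref{main} therefore follows from the bounds
\begin{equation}\label{goal}
I_1\ll N^{-1-\nu},\qquad I_3\ll N^{-1-\nu},\qquad
I_4(x)\ll N^{-1-\nu}+\delta_*^{-1}N^{-1-2\nu}.
\end{equation}
The first is proved in Section 5 and the other two in Section 3.

\section{Large frequencies}

Put $\alpha(t)=\varphi(tN^{-1/2}f)$. By \eqref{lin},
\begin{equation}\label{cond}
\E_\XX e^{it\tilde T}=e^{itW}\alpha(t)^m.
\end{equation}

{\bf 3.1. The bound for $I_3$.} For $t_0\le|t|\le\sqrt N$,
Lemma~\ref{cf}(a) allows us to apply Lemma~\ref{blocks} with $h=tN^{-1/2}g$,
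$V=\tilde T-L$ and $\lambda=c_0^{1/2}|t|$. This gives
$\E e^{it\tilde T}\ll\ell^3/(N|t|)$.

For $\sqrt N\le|t|\le2t_1$, Lemma~\ref{cf}(a) shows that on $\mathcal S$
\[
|\alpha(t)|\le1-c_0+|t|N^{-1}\|S\|_2\le1-c_0/2.
\]
Hence $\E e^{it\tilde T}\ll N^{-1-2\nu}$ in this range, by \eqref{cond} and
\eqref{S}. Altogether $I_3\ll\ell^3N^{-1-2\nu}$, which suffices.

\medskip
{\bf 3.2. The bound for $I_4$.} Fix $x$ and introduce the bounded positive
weight
\begin{equation}\label{omega}
\omega=q\bigl((W-x)/\e\bigr),
\end{equation}
a function of $\YY$. Lemma~\ref{weight} shows that $\E\omega\ll\e\ell$.

{\it Step 1. Localization.} Put $\gamma(t)=\alpha(t)^{2n}$. By \eqref{cond},
\[
I_4(x)=\E J,\qquad J=\int e^{it(W-x)}\gamma(t)^3w(t)\,dt.
\]
The function $w$ is supported in $t_1\le|t|\le t_2$. Since $t_1\ge1/\e$, it
satisfies $w^{(k)}(t)\ll|t|^{-1-k}\le\e^k/|t|$ there, for $k=0,1,2$. In
particular $J\ll\ell$.

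On $\mathcal S$ we have $\|f\|_2\le2$, so $\gamma$ is the characteristic
function of a centered variable with variance at most $8\e^2$. Thus
$\gamma'\ll\e$ and $\gamma''\ll\e^2$. Every term of $(\gamma^3w)''$ retains an
undifferentiated factor $\gamma$, whence
$(\gamma^3w)''\ll\e^2|\gamma|/|t|$. Two integrations by parts give, on
$\mathcal S$,
\[
\bigl(1+\e^{-2}(W-x)^2\bigr)|J|\ll\int_{t_1\le|t|\le t_2}|\gamma(t)|\frac{dt}{|t|}
\le\int|\gamma(t)|v(t)\,dt,
\]
where $v(t)=\theta(2t/t_1)(1-\theta(t/t_2))/|t|$. With \eqref{S} this yields
\begin{equation}\label{loc}
I_4(x)\ll\E\,\omega\int|\gamma(t)|v(t)\,dt+\ell N^{-1-2\nu}.
\end{equation}
The function $v$ is smooth and supported in $t_1/2\le|t|\le2t_2$, and
$\int(v+t_1^2|v''|)\,dt\ll\ell$. Therefore $\hat v(y)=\int e^{ity}v(t)\,dt$
satisfies
\begin{equation}\label{vhat}
\hat v(y)\ll\ell\,q(t_1y)\ll\ell .
\end{equation}

{\it Step 2. Symmetrization.} For a function $h$ on $\mathcal X$ write
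\begin{equation}\label{H}
\Sigma h=\sum_{j=1}^n\bigl(h(X_j)-h(X_{n+j})\bigr),\qquad\text{and put}\qquad
H(y)=\Sigma\psi(\cdot,y).
\end{equation}
Then $|\gamma(t)|=|\alpha(t)|^{2n}=\E_\XX e^{itZ}$, where
\begin{equation}\label{Z}
Z=N^{-1/2}\Sigma f=N^{-1/2}\Sigma g+N^{-3/2}\sum_{j>m}H(X_j).
\end{equation}
So the first term on the right of \eqref{loc} equals $\E\,\omega\hat v(Z)$.

The random function $H$ depends only on $\XX$ and is centered almost surely.
For almost every $y$, the value $H(y)$ is a sum of $2n$ independent centered
variables. Integrating its moments over $y$, we get
\begin{equation}\label{Hmom}
\E\|H\|_2^2\ll n,\qquad \E\|H\|_4^4\ll n^2.
\end{equation}

{\it Step 3. A dichotomy.} Consider the events, all determined by $\XX$,
\[
\mathcal B_0=\{\|H\|_4>N^{1/5}\},\qquad
\mathcal B_1=\{\|H^*\|_2\le n^{1/4}\},\qquad
\mathcal B_2=(\mathcal B_0\cup\mathcal B_1)^c.
\]
The first is negligible. It is independent of $\omega$, so \eqref{vhat} and
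\eqref{Hmom} give
\[
\E\,\omega|\hat v(Z)|\II_{\mathcal B_0}\ll\e\ell^2n^2N^{-4/5}\ll\ell^2N^{-21/20}.
\]

On $\mathcal B_1$ we integrate over $\XX$ first, using the first expression in
\eqref{Z}. On the event $\mathcal S$, Lemma~\ref{small} gives
$\E_\XX\,q(t_1Z)\II_{\mathcal B_1}\ll(\e t_1n^{1/4}\delta_*)^{-1}$. Hence, by
\eqref{vhat} and \eqref{S},
\[
\E\,\omega|\hat v(Z)|\II_{\mathcal B_1}
\ll\frac{\ell\,\E\omega}{\e t_1n^{1/4}\delta_*}+\ell\,\P(\mathcal S^c)
\ll\ell^2\delta_*^{-1}N^{-1-3\nu}+\ell N^{-1-2\nu}.
\]

On $\mathcal B_2$ we integrate over $\YY$ first, using the second expression in
\eqref{Z}. For $t$ in the support of $v$, the function $h=tH/N$ satisfies
\[
\|h\|_4\le2N^{\nu+1/5}\le N^{1/4},\qquad
\|h^*\|_2\ge\tfrac12N^{-2\nu}n^{1/4}\ge9\ell .
\]
Lemma~\ref{weight} then gives
$\E_\YY\,\omega e^{itZ}\ll\e\ell^4N^{-1}(1+N^{2\nu}\|H\|_2^2)$. Integrating
against $v(t)\,dt$ and using \eqref{Hmom}, we find
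\[
\E\,\omega\hat v(Z)\II_{\mathcal B_2}\ll\e\ell^5nN^{-1+2\nu}\ll N^{-4/3}.
\]
The three estimates and \eqref{loc} prove the last bound of \eqref{goal}.

\section{Concentration bounds}

This section proves the two lemmas used in Step 3.

{\bf 4.1.} The weight $\omega$ essentially constrains only the sum of the
$g(X_j)$. A linear statistic in a direction orthogonal to $g$ therefore still
oscillates under it.

\begin{lem}\label{weight}
Let $\omega$ be given by \eqref{omega}. If $h$ is a non-random centered
function with $\|h\|_4\le N^{1/4}$, then
\[
\E\,\omega\exp\Bigl\{iN^{-1/2}\sum_{j>m}h(X_j)\Bigr\}
\ll\e\ell\,\II_{\{\|h^*\|_2<9\ell\}}+\e\ell^4N^{-1}\bigl(1+\|h\|_2^2\bigr).
\]
In particular, $h=0$ gives $\E\omega\ll\e\ell$.
\end{lem}

\begin{proof}
Let $V=W-N^{-1/2}\sum_{j>m}g_j$ and $h_u=N^{-1/2}(ug+h)$. By \eqref{q}, the
modulus of the left side is at most
\[
\e\int_{|u|\le1/\e}\Bigl|\E\exp\Bigl\{i\sum_{j>m}h_u(X_j)+iuV\Bigr\}\Bigr|\,du .
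\]
Define $\lambda=\lambda(u)\ge0$ by
\[
9\lambda^2=\|ug+h\|_2^2=\sigma^2(u+a_h)^2+\|h^*\|_2^2 .
\]
The set where $\lambda<3\ell$ has length $\ll\ell$, and it is empty if
$\|h^*\|_2\ge9\ell$. On it we bound the integrand by $1$.

Now let $\lambda\ge3\ell$. Since $\|h_u\|_2\le n^{-1/2}+N^{-1/4}\le c_0$, we
have $\lambda\le\sqrt N$, and Lemma~\ref{cf}(b) gives
\[
|\varphi(h_u)|\le\exp\{-(\tfrac94\lambda^2-c_*)/N\}\le e^{-\lambda^2/N}.
\]
Moreover $1+u^2\ll\lambda^2(1+\|h\|_2^2)$ and $1+|u+a_h|\ll\lambda$. By
Lemma~\ref{blocks} the integrand is
\[
\ll\frac{\ell^3(1+u^2)}{N\lambda^3}\ll\frac{\ell^3(1+\|h\|_2^2)}{N(1+|u+a_h|)}.
\]
Integration over $u$ contributes one more factor $\ell$.
\end{proof}

{\bf 4.2.} The next lemma is the only place where \eqref{nonred} enters. The
variable $Z$ lives on the scale $\e$, so the natural size of $\E q(t_1Z)$ is
$(\e t_1)^{-1}$. Requiring $H^*$ to be small gains a further factor
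$(n^{1/4}\delta_*)^{-1}$.

\begin{lem}\label{small}
Let $f$ be a non-random function with $\|f-g\|_2\le N^{\nu-1/2}$, and put
$\tau_1=t_1N^{-1/2}$. Then, in the notation \eqref{H},
\[
\E\,q(\tau_1\Sigma f)\,\II_{\{\|H^*\|_2\le n^{1/4}\}}
\ll(\tau_1n^{3/4}\delta_*)^{-1}=(\e t_1n^{1/4}\delta_*)^{-1}.
\]
\end{lem}

\begin{proof}
Let $\xi$ be the non-negative variable under the expectation. We may suppose
that $p=\E\xi>0$.

{\it Step 1. Reduction to two dimensions.} We replace the norm of $H^*$ by its
value at one well chosen point. Put $\psi_y(x)=\psi(x,y)-b_0(x)g(y)$. For
almost every $y$ this is a centered function of $x$, and direct computation
gives
\[
H^*(y)=\Sigma\psi_y,\qquad (\psi_y)^*(x)=\psi(x,y)-b(x)g(y)-b(y)g(x).
\]
By \eqref{mom} we have $\int\|\psi_y\|_4^2\,P_X(dy)\ll1$. By the definition of
$\xi$,
\[
\int\E\,\xi(\Sigma\psi_y)^2\,P_X(dy)=\E\,\xi\|H^*\|_2^2\le pn^{1/2}.
\]
Hence, for a constant $c_1\ll1$, condition \eqref{nonred} yields
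\[
\int\Bigl(\|\psi_y\|_4^2+\frac{\E\,\xi(\Sigma\psi_y)^2}{pn^{1/2}}\Bigr)P_X(dy)
<c_1^2\le\int\frac{c_1^2\|(\psi_y)^*\|_2^2}{\delta_*^2}\,P_X(dy).
\]
Choose $y$ at which $\psi_y$ is centered and the left integrand is strictly
smaller than the right one. The function
$h=\delta_*\psi_y/(c_1\|(\psi_y)^*\|_2)$ then satisfies
\[
\|h\|_4\le1,\qquad \|h^*\|_2=\delta_*/c_1,\qquad \E\,\xi(\Sigma h)^2\le pn^{1/2}.
\]
In particular $\delta_*\ll1$. By Markov's inequality, the event
$\{|\Sigma h|>2n^{1/4}\}$ contributes at most $p/4$ to $\E\xi$. So, by
\eqref{q},
\begin{equation}\label{esseen}
p\ll\E\,q(\tau_1\Sigma f)\,q(n^{-1/4}\Sigma h)
\le\frac{n^{1/4}}{\tau_1}\int_{|\tau|\le\tau_1}\int_{|u|\le n^{-1/4}}
|\varphi(\tau f+uh)|^{2n}\,du\,d\tau .
\end{equation}

{\it Step 2. The double integral is $\ll(n\delta_*)^{-1}$.} For
$c_0/2\le|\tau|\le\tau_1$, Lemma~\ref{cf}(a) gives
\[
|\varphi(\tau f+uh)|\le|\varphi(\tau g)|+N^{-\nu}+n^{-1/4}\le1-c_0^3/8 .
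\]
This range contributes $\ll\sqrt N(1-c_0^3/8)^{2n}\ll n^{-1}$.

For $|\tau|<c_0/2$, replacing $f$ by $g$ changes the integrand by at most
$2nN^{\nu-1/2}\ll n^{-1}$, on a region of bounded area. Since $nu^4\le1$,
Lemma~\ref{cf}(b) gives
\[
|\varphi(\tau g+uh)|^{2n}\ll
\exp\bigl\{-\tfrac n2\bigl(\sigma^2(\tau+ua_h)^2+u^2\|h^*\|_2^2\bigr)\bigr\}.
\]
The integral of the right side over the plane is
$2\pi/(n\sigma\|h^*\|_2)\ll(n\delta_*)^{-1}$. Inserting these bounds in
\eqref{esseen} proves the lemma.
\end{proof}

\section{Expansions}

It remains to bound $I_1$. Let $|t|\le t_0$, $z=it$ and $\zeta=zN^{-1/2}$.
Write $a\sim a'$ if $a-a'\ll(|t|+t^{20})N^{-1-50\nu}$. As $50\nu<1/4$, this
relation ignores terms $O(|t|^kN^{-3/2})$ with $1\le k\le20$. It suffices to
prove $\E e^{z\tilde T}\sim\hat G(t)$, because then
$I_1\ll t_0^{20}N^{-1-50\nu}=N^{-1-10\nu}$.

\medskip
{\bf 5.1.} By Lemma~\ref{moments} and \eqref{Lambda},
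\[
\E|R|\ll N^{-1-\nu_1},\qquad \E|\Lambda|\ll N^{-7/5},\qquad
\E(|Q|^3+|QK|+K^2)\ll N^{-3/2}.
\]
Taylor's formula therefore gives
\begin{equation}\label{taylor}
\E e^{z\tilde T}\sim\E e^{zL}\bigl(1+zQ+\tfrac12z^2Q^2+zK\bigr).
\end{equation}
Put $u_j=e^{\zeta g_j}$. If an index $j$ occurs in exactly one kernel of a
product, degeneracy allows us to replace $u_j$ by $u_j-1$ under the
expectation. Doing so and expanding, we get
\begin{align*}
\E\psi_{12}u_1u_2&=\zeta^2\mu_1+\zeta^3\mu_2+O(|\zeta|^4),\\
\E\psi_{12}^2u_1u_2&=\E\psi_{12}^2+O(|\zeta|),\\
\E\psi_{13}\psi_{23}u_1u_2u_3&=\zeta^2\mu_3+O(|\zeta|^3),\\
\E\chi_{123}u_1u_2u_3&=\zeta^3\mu_4+O(|\zeta|^4).
\end{align*}
The four remainders are controlled by the expectations of
\[
|\psi_{12}|(|g_1^3g_2|+g_1^2g_2^2),\quad \psi_{12}^2|g_1|,\quad
|\psi_{13}\psi_{23}g_1g_2|(|g_1|+|g_3|),\quad |\chi_{123}g_1^2g_2g_3|.
\]
These are $\ll1$ by \eqref{mom}, H\"older's inequality and independence.

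Each index absent from the kernels contributes a factor $\phi=\E u_1$, and
$\phi^{N-k}-\phi^N\ll t^2/N$ for $k\le4$. In $Q^2$ there are $\binom N2$
products of equal pairs, $N(N-1)(N-2)$ products of pairs sharing one index, and
$\binom N2\binom{N-2}2$ products of disjoint pairs. Consequently
\begin{gather*}
\E e^{zL}zQ\sim\phi^N\Bigl(\frac{\mu_1z^3}{2\sqrt N}+\frac{\mu_2z^4}{2N}\Bigr),
\qquad \E e^{zL}zK\sim\phi^N\frac{\mu_4z^4}{6N},\\
\E e^{zL}\frac{z^2Q^2}2\sim\phi^N\Bigl(\frac{z^2\E Q^2}2+\frac{\mu_3z^4}{2N}
+\frac{\mu_1^2z^6}{8N}\Bigr).
\end{gather*}
Thus \eqref{taylor} becomes $\E e^{z\tilde T}\sim\phi^Ne^{\Pi}$, where
\[
\Pi=\frac{z^2\E Q^2}2+\frac{\mu_1z^3}{2\sqrt N}
+\frac{(3\mu_2+3\mu_3+\mu_4)z^4}{6N}.
\]

{\bf 5.2.} Since $4+100\nu\le\min\{r,5\}$, Taylor's formula also gives
\[
N\ln\phi=\frac{\sigma^2z^2}2+\frac{z^3\E g_1^3}{6\sqrt N}
+\frac{z^4(\E g_1^4-3\sigma^4)}{24N}+O\bigl(|t|^{4+100\nu}N^{-1-50\nu}\bigr).
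\]
By Lemma~\ref{moments}(b), $1-\sigma^2\ll N^{-1}$ and
$1-\sigma^2-\E Q^2\ll N^{-2}$. Hence
\[
N\ln\phi+\Pi\sim\frac{z^2}2+\frac{\kappa_3z^3}{6\sqrt N}+\frac{\kappa_4z^4}{24N}.
\]
Both sides have real parts bounded above, so the relation survives
exponentiation. Expanding the exponential of the last two terms and comparing
with \eqref{Ghat}, we obtain $\E e^{z\tilde T}\sim\hat G(t)$. This proves
\eqref{goal}, and with it Theorem~\ref{main}. \qed

\section{Appendix 1}

This appendix contains the moment bounds. Let $p\ge2$. For martingale
differences $d_j$, the inequality of Burkholder (1973) \cite{Bu}, followed by
Minkowski's inequality, gives
\begin{equation}\label{burk}
\Bigl(\E\Bigl|\sum d_j\Bigr|^p\Bigr)^{2/p}\le c(p)\sum(\E|d_j|^p)^{2/p}.
\end{equation}
For independent centered $d_j$, the inequality of Rosenthal (1970) \cite{Ro}
reads
\begin{equation}\label{ros}
\E\Bigl|\sum d_j\Bigr|^p\le c(p)\Bigl(\sum\E d_j^2\Bigr)^{p/2}+c(p)\sum\E|d_j|^p.
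\end{equation}

\begin{lem}\label{moments}
Let $V=\sum_{A\in\mathcal A}T_A$ for a family $\mathcal A$ of subsets of
$\{1,\dots,N\}$.

{\rm(a)} If all sets in $\mathcal A$ have $k\le3$ elements and $p\ge2$, then
\[
\E|V|^p\le c(p)|\mathcal A|^{p/2}\,\E|T_{\{1,\dots,k\}}|^p.
\]

{\rm(b)} Let $0\le j\le3$, and let $B_1,\dots,B_j$ be disjoint sets of $M$
indices each. Suppose that every $A\in\mathcal A$ meets all of them and has at
least $d$ elements, where $d\in\{2,3,4\}$. Then $\E V^2\ll(M/N)^j\Gamma_d$,
where
\[
\Gamma_2=N^{-1},\qquad\Gamma_3=N^{-2},\qquad\Gamma_4=N^{-2-2\nu_1}.
\]
\end{lem}

\begin{proof}
(a) Group the terms by the largest element $j$ of $A$. The groups are
martingale differences. Within one group, group by the second largest element
$l$. This gives martingale differences in $l$ for the $\sigma$-fields generated
by $X_j,X_1,\dots,X_l$. Continue in this way, applying \eqref{burk} $k$ times.

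(b) Put $e_k=\sum_{|A|=k}\E T_A^2$. By \eqref{mom}, $e_2\ll N^{-1}$ and
$e_3\ll N^{-2}$. The proportion of $k$-sets containing $j$ prescribed indices
is $\binom kj/\binom Nj$. This is at most $(k/N)^j$, and for $j=4\le k$ it is
at least $(k/(4N))^4$. Now $D_1D_2D_3D_4T$ is the sum of the $T_A$ with
$A\supset\{1,2,3,4\}$, so \eqref{diff} implies
$\sum_{k\ge4}k^4e_k\ll\Gamma_4$. The proportion of $k$-sets meeting all of
$B_1,\dots,B_j$ is at most $M^j(k/N)^j$. By orthogonality,
\[
\E V^2\le(M/N)^j\sum_{k\ge d}k^3e_k\ll(M/N)^j\Gamma_d.\qedhere
\]
\end{proof}

\begin{lem}\label{tail}
We have $\P\{\|S\|_2>N^\nu\}\ll N^{-1-2\nu}$.
\end{lem}

\begin{proof}
Split $\psi$ into $\psi\II_{\{|\psi|\le\sqrt N\}}$ and
$\psi\II_{\{|\psi|>\sqrt N\}}$, and center each part in its second argument.
Let $S=S'+S''$ be the corresponding decomposition. Then
\[
\E\|S''\|_2^2\le\E\psi_{12}^2\II_{\{|\psi_{12}|>\sqrt N\}}\ll N^{-1}.
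\]
For fixed $x$, the variable $S'(x)$ is a sum of independent centered terms
bounded by $2$, with total variance at most $\E\psi^2(x,X)$. Take $p=2/\nu$. By
\eqref{ros}, $(\E|S'(x)|^p)^{2/p}\ll1+\E\psi^2(x,X)$. Minkowski's inequality
then gives
\[
(\E\|S'\|_2^p)^{2/p}\le\int(\E|S'(x)|^p)^{2/p}P_X(dx)\ll1 .
\]
By Markov's inequality the probability in question is
$\ll N^{-1-2\nu}+N^{-2}$.
\end{proof}

\section{Appendix 2}

This appendix contains the bounds for characteristic functions.

\begin{lem}\label{cf}
There is $c_0\in(0,1]$, depending only on $A_*,M_*,r,\delta$, such that

{\rm(a)} $|\varphi(\tau g)|\le1-c_0\min\{\tau^2,1\}$ for $|\tau|\le\sqrt N$;

{\rm(b)} $|\varphi(h)|\le\exp\{-\frac14\|h\|_2^2+2\|h^*\|_4^4\}$ for centered
$h\in L^4$ with $\|h\|_2\le c_0$.
\end{lem}

\begin{proof}
(a) For $\sigma|\tau|\ge\beta_3^{-1}$ use \eqref{cramer}. Otherwise
$\sigma|\tau|\le1$, and Taylor's formula gives
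\[
|\varphi(\tau g)|\le1-\sigma^2\tau^2/2+\beta_3\sigma^3|\tau|^3/6
\le1-\sigma^2\tau^2/3.
\]

(b) From $\cos y\le1-y^2/2+y^4/24$ we get
\[
|\varphi(h)|^2=\E\cos\bigl(h(X_1)-h(X_2)\bigr)\le1-\|h\|_2^2+\tfrac13\|h\|_4^4 .
\]
If $c_0$ is small enough, then
$\|h\|_4^4\le8a_h^4\|g\|_4^4+8\|h^*\|_4^4\le\|h\|_2^2+8\|h^*\|_4^4$. It
remains to use $1+y\le e^y$.
\end{proof}

\begin{lem}\label{blocks}
Let $V$ be a sum of distinct terms $T_A$ with $|A|\ge2$, and let $\Omega$ be a
set of at least $N/2$ indices. Let $h$ be a real function with
$|\varphi(h)|\le e^{-\lambda^2/N}$, where $3\ell\le\lambda\le\sqrt N$. Then, for
$|t|\le\sqrt N$,
\[
\E\exp\Bigl\{i\sum_{j\in\Omega}h(X_j)+itV\Bigr\}\ll\frac{\ell^3(1+t^2)}{N\lambda^3}.
\]
\end{lem}

\begin{proof}
Choose disjoint blocks $B_1,B_2,B_3\subset\Omega$, each of size
$M=\lceil N\ell^2/\lambda^2\rceil\le N/9+1$. Put $p=M/N$, so that
$1/N\le p\le2\ell^2/\lambda^2$. For $I\subset\{1,2,3\}$, let $V_I$ be the sum
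of those terms $T_A$ of $V$ for which $\{k:A\cap B_k\ne\emptyset\}=I$. Write
\[
e^{itV}=e^{itV_\emptyset}\prod_{I\ne\emptyset}(1+\eta_I),\qquad
\eta_I=e^{itV_I}-1,\qquad |\eta_I|\le\min\{2,|tV_I|\}.
\]
Multiplying out gives $2^7$ terms
$e^{itV_\emptyset}\prod_{I\in\mathcal I}\eta_I$, one for each family
$\mathcal I$ of non-empty sets.

If some $k\in\{1,2,3\}$ belongs to no member of $\mathcal I$, the term does not
depend on the observations in $B_k$. Integrating over them first, we see that
its contribution is $\ll|\varphi(h)|^M\le e^{-\ell^2}\ll N^{-1}\lambda^{-3}$.

Otherwise $\mathcal I$ covers $\{1,2,3\}$. Then it contains the whole set, or a
pair $I$ and another set $I'$ with $|I'|\le2$, or all three singletons. In the
first two cases, Lemma~\ref{moments}(b) and the Cauchy--Schwarz inequality give
\[
\E|\eta_{\{1,2,3\}}|\ll|t|p^{3/2}N^{-1},\qquad
\E|\eta_I\eta_{I'}|\ll t^2p^{3/2}N^{-1}.
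\]
In the third case write $V_{\{k\}}=V_k'+V_k''$, where $V_k'$ collects the terms
with $|A|=2$. There are at most $MN$ of these. Since
$|\eta_{\{k\}}|^3\ll|tV_k'|^3+|tV_k''|^2$, H\"older's inequality and
Lemma~\ref{moments} give
\[
\E|\eta_{\{1\}}\eta_{\{2\}}\eta_{\{3\}}|\le\max_k\E|\eta_{\{k\}}|^3
\ll|t|^3(p/N)^{3/2}+t^2pN^{-2}\ll t^2p^{3/2}N^{-1}.
\]
All other factors are bounded. So each covering family contributes
$\ll(1+t^2)p^{3/2}N^{-1}$, and $p^{3/2}\ll\ell^3\lambda^{-3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeGZ} V. Bentkus, F. G\"otze and W. R. van Zwet, An Edgeworth
expansion for symmetric statistics, {\it Ann. Statist.} {\bf 25} (1997),
851--896.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, {\it Normal Approximation and
Asymptotic Expansions}, Krieger, Malabar, 1986.

\bibitem{BiGZ} P. J. Bickel, F. G\"otze and W. R. van Zwet, The Edgeworth
expansion for $U$-statistics of degree two, {\it Ann. Statist.} {\bf 14}
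(1986), 1463--1484.

\bibitem{BG} M. Bloznelis and F. G\"otze, Edgeworth approximations for
distributions of symmetric statistics, {\it Probab. Theory Related Fields}
{\bf 183} (2022), 1153--1235. Numbered statements are cited from
arXiv:2102.03589 (February 2021).

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for
martingales, {\it Ann. Probab.} {\bf 1} (1973), 19--42.

\bibitem{CJV} H. Callaert, P. Janssen and N. Veraverbeke, An Edgeworth
expansion for $U$-statistics, {\it Ann. Statist.} {\bf 8} (1980), 299--312.

\bibitem{Es} C.-G. Esseen, On the Kolmogorov--Rogozin inequality for the
concentration function, {\it Z. Wahrsch. Verw. Gebiete} {\bf 5} (1966),
210--216.

\bibitem{Go} F. G\"otze, Asymptotic expansions for bivariate von Mises
functionals, {\it Z. Wahrsch. Verw. Gebiete} {\bf 50} (1979), 333--355.

\bibitem{GZ} F. G\"otze and W. R. van Zwet, unpublished manuscript, 1992; cited
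after \cite{BG}.

\bibitem{Ho} W. Hoeffding, A class of statistics with asymptotically normal
distribution, {\it Ann. Math. Statist.} {\bf 19} (1948), 293--325.

\bibitem{JLWZ} B.-Y. Jing, Y. Liu, S. Wang and W. Zhou, Optimal normal
approximation for symmetric statistics, arXiv:2610.02724 (2026).

\bibitem{Pe} V. V. Petrov, {\it Sums of Independent Random Variables},
Springer, Berlin, 1975.

\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by
sequences of independent random variables, {\it Israel J. Math.} {\bf 8}
(1970), 273--303.

\bibitem{vZ} W. R. van Zwet, A Berry--Esseen bound for symmetric statistics,
{\it Z. Wahrsch. Verw. Gebiete} {\bf 66} (1984), 425--440.

\end{thebibliography}
\end{document}
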